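# Every Fitting class of soluble groups has injectors in every finite group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every Fitting class $\mathfrak F$ of soluble groups, every finite group has an $\mathfrak F$-injector. This solves Shemetkov's Problem 11.117 in the Kourovka Notebook. The theorem holds for Fitting sets, and every injector of a subnormal subgroup extends to an injector of the whole group. It also holds for all Fischer classes and all local Fitting classes, soluble or not. Conversely, an injective Fitting class contains $C_p$ whenever $p$ divides the order of one of its members. This yields a classification of the injective extension-closed Fitting classes.

## 1. Introduction

All groups are finite. A *Fitting class* is a non-empty class of groups closed under normal subgroups and products of normal subgroups. A *Fitting set* of a group $G$ is a non-empty set $\mathcal F$ of subgroups of $G$ such that

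- if $T\trianglelefteq S\in\mathcal F$, then $T\in\mathcal F$;
- if $S,T\in\mathcal F$ normalise each other, then $ST\in\mathcal F$;
- if $S\in\mathcal F$ and $g\in G$, then $S^g\in\mathcal F$.

The subgroups of $G$ belonging to a Fitting class form a Fitting set.

A subgroup is *$\mathcal F$-maximal in* $K\le G$ if it is maximal among the members of $\mathcal F$ contained in $K$. A subgroup $V$ is an *$\mathcal F$-injector* of $G$ if $V\cap K$ is $\mathcal F$-maximal in $K$ for every subnormal subgroup $K$ of $G$. A Fitting class $\mathfrak F$ is *injective* if every group has an $\mathfrak F$-injector.

Fischer, Gaschütz and Hartley [FGH] proved that a soluble group has exactly one conjugacy class of injectors for each Fitting class. This generalises the theorems of Sylow and Hall for soluble groups. Shemetkov asked whether, for existence, solubility of the class is enough.

> **Problem 11.117** [KN]. Let $\mathfrak X$ be a non-empty Fitting class of soluble groups. Does every finite non-soluble group possess an $\mathfrak X$-injector?

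### Previous results

The earlier results known to me restrict either the group or the class.

*Restrictions on the group.* Anderson [An] extended the theorem of [FGH] to Fitting sets of soluble groups. Shemetkov [Sh] proved it for $\pi$-soluble groups, where $\pi$ is the set of primes dividing the orders of members of $\mathcal F$. Yang, Guo and Vorob'ev [YGV, Theorem A] need only that the quotient of $G$ by its $\mathcal F$-radical be $\pi$-soluble. Related theorems for special classes in partially soluble groups appear in [YYV] and [AADFP].

*Restrictions on the class.* The quasinilpotent groups form an injective class (Blessenohl and Laue [BL]), as do the nilpotent groups (Förster [Fö]). The answer to Problem 11.117 was also known for the classes of all soluble groups and all soluble $\pi$-groups; see [YYV, §1] and [ZMR]. Further families, due to Iranzo, Pérez-Monasor and others, are collected in [BE, Chapter 7].

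*Negative results.* Salomon constructed a non-injective Fitting class containing non-soluble groups; see [BE, §7.1]. Yin, Yang and Vorob'ev asked whether injectors always exist, and are conjugate, for *local* Fitting classes [YYV, Problem 1.4].

### New results

We use the following condition on a Fitting set or Fitting class $\mathcal F$.

> **(S)** If $K\trianglelefteq V\in\mathcal F$, the group $V/K$ is non-abelian simple, and the prime $p$ divides $|V/K|$, then there is $H\in\mathcal F$ such that $K<H\le V$ and $H/K$ is a $p$-group.

The condition is vacuous if all members of $\mathcal F$ are soluble.

**Theorem A.** *Let $G$ be any finite group and let $\mathcal F$ be a Fitting set of $G$ satisfying* (S). *Then $G$ has an $\mathcal F$-injector. Moreover, if $N$ is subnormal in $G$, then every $\mathcal F$-injector of $N$ has the form $V\cap N$ for an $\mathcal F$-injector $V$ of $G$.*

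**Corollary B.** *The following Fitting classes are injective:*

1. *every Fitting class of soluble groups;*
2. *every Fischer class, and in particular every subgroup-closed Fitting class;*
3. *every local Fitting class.*

Part 1 solves Problem 11.117. Part 3 answers the existence question in [YYV, Problem 1.4]. The definitions needed for parts 2 and 3 are recalled in Section 5. Conjugacy cannot be added to these statements: the Sylow $2$-, $3$- and $5$-subgroups of $A_5$ are all nilpotent injectors.

**Theorem C.** *Let $\mathfrak F$ be a Fitting class.*

1. *If $\mathfrak F$ is injective, then $C_p\in\mathfrak F$ for every prime $p$ dividing the order of a member of $\mathfrak F$.*
2. *The converse holds if $\mathfrak F$ is closed under extensions, or if $\mathfrak F$ consists of quasinilpotent groups.*

In particular, for every non-abelian simple group $S$, the Fitting class of direct powers of $S$ is not injective. So Corollary B(1) is best possible in terms of composition factors. Given a class $\Sigma$ of simple groups, all Fitting classes whose members have their composition factors in $\Sigma$ are injective if and only if $\Sigma$ consists of abelian groups.

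### Method

One step has a parallel in work of Guo and Skiba [GS]. They study $\mathfrak F$-maximal subgroups through a generalised hypercentre, which imposes centrality only on chief factors involving prescribed primes. For suitable formations, this hypercentre can be adjoined to any $\mathfrak F$-subgroup without leaving $\mathfrak F$. A basic instance is $Z_{p\mathcal N}(G)$, the largest normal subgroup in which all $G$-chief factors of order divisible by $p$ are central.

This subgroup also appears in the setting of Fitting sets. Suppose that a normal subgroup $N$ contains no non-trivial member of $\mathcal F$. We show that every $p$-group $A\in\mathcal F$ lies in $Z_{p\mathcal N}(NA)$ (Lemma 2). Its action on $N$ is therefore confined to a normal $p'$-subgroup, even if $N$ is not $p$-soluble. The Schur–Zassenhaus theorem then lets us adjoin suitable $\mathcal F$-subgroups to one another after conjugation (Proposition 4). This replaces the Carter subgroups of the classical proof.

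No theorem of [GS] is needed in the proofs. Passing to normalisers and quotient Fitting sets is standard; see [An] and [DH, Chapter VIII].

We use the Schur–Zassenhaus theorem, including the conjugacy of complements, and the following result.

**The $Z_p^*$-theorem.** *Let $P$ be a Sylow $p$-subgroup of a group $M$ and let $a\in P$. If $a$ is its only $M$-conjugate in $P$, then $aO_{p'}(M)$ is central in $M/O_{p'}(M)$.*

It is due to Glauberman [Gl] for $p=2$, and to Artemovich [Ar] and Guralnick and Robinson [GR] for odd $p$. For this form, with $a$ of arbitrary $p$-power order, see [GGLN, Theorem 3.1]. The odd case depends on the classification of finite simple groups, and so our proof of Theorem A does too.

## 2. Elementary facts

Let $\mathcal F$ be a Fitting set of $G$, and let $H\le G$. The members of $\mathcal F$ contained in $H$ form a Fitting set of $H$. We again denote it by $\mathcal F$; it inherits (S).

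The *radical* $H_{\mathcal F}$ is the product of the normal $\mathcal F$-subgroups of $H$. It belongs to $\mathcal F$ and contains every subnormal $\mathcal F$-subgroup of $H$ [DH, VIII.2.4]. In particular, if $H$ is a $p$-group, then $H_{\mathcal F}$ contains every $\mathcal F$-subgroup of $H$.

Directly from the definition, an injector of $H$ meets each subnormal subgroup of $H$ in an injector of that subgroup.

Call $H$ *$\mathcal F$-free* if it contains no non-trivial member of $\mathcal F$. If $N\trianglelefteq G$ is $\mathcal F$-free, then $V\cap N=1$ for all $V\in\mathcal F$.

**Lemma 1.** *Let $\mathcal F$ be a Fitting set of $G$, and let $N\trianglelefteq G$.*

(a) *If $U$ is $\mathcal F$-maximal in $N$ and $U\le X\in\mathcal F$, then $X\cap N=U$. In particular, $X\le N_G(U)$.*

(b) *For $B\in\mathcal F$, the set*
$$\mathcal F/B=\{X/B: B\le X\le N_G(B),\ X\in\mathcal F\}$$
*is a Fitting set of $N_G(B)/B$, and it satisfies* (S) *if $\mathcal F$ does. If $B\cap N$ is $\mathcal F$-maximal in $N$, then the normal subgroup $N_N(B)B/B$ is $\mathcal F/B$-free.*

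(c) *Let $U\trianglelefteq G$ and $U\le V\in\mathcal F$. Suppose that $V\cap Y$ is $\mathcal F$-maximal in $Y$ for every subnormal subgroup $Y$ of $G$ containing $U$. Then $V$ is an $\mathcal F$-injector of $G$.*

*Proof.* (a) We have $U\le X\cap N\trianglelefteq X$. Thus $X\cap N\in\mathcal F$, and maximality applies.

(b) The first assertion follows from the correspondence theorem. If $B\le X\le NB$ and $X\in\mathcal F$, then $X\cap N=B\cap N$ by (a). Hence $X=(X\cap N)B=B$.

(c) Note that $U\in\mathcal F$. Let $K$ be subnormal in $G$, so that $V\cap K\in\mathcal F$. Suppose that $V\cap K\le W\le K$ with $W\in\mathcal F$. Since $U\cap K\le W$,
$$K\cap UW=(K\cap U)W=W.$$
Thus $U$ and $W$ are both subnormal in $UW$, and so $UW\in\mathcal F$. Now $UK$ is subnormal in $G$, and
$$V\cap UK=U(V\cap K)\le UW\le UK.$$
The hypothesis gives $UW=V\cap UK$. Hence $W=V\cap K$. ∎

## 3. Hypercentral action and commuting conjugates

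**Lemma 2.** *Let $\mathcal F$ be any Fitting set of $G$, let $N\trianglelefteq G$ be $\mathcal F$-free, and let $A\in\mathcal F$ be a $p$-group. Then $[N,A]\le O_{p'}(N)$. In particular, $A\le Z_{p\mathcal N}(NA)$.*

*Proof.* Let $a\in A$. Then $\langle a\rangle\in\mathcal F$, since it is subnormal in $A$. Put $M=N\langle a\rangle$, and choose a Sylow $p$-subgroup $P$ of $M$ containing $a$.

Suppose that $g\in M$ and $a^g\in P$. Both $\langle a\rangle$ and $\langle a^g\rangle$ are $\mathcal F$-subgroups of $P$, so both lie in $P_{\mathcal F}$. As $M/N$ is abelian,
$$a^{-1}a^g\in P_{\mathcal F}\cap N=1.$$
The $Z_p^*$-theorem now gives $[N,a]\le O_{p'}(M)\cap N\le O_{p'}(N)$. This proves the first assertion.

With $D=O_{p'}(N)$ we obtain $NA/D=N/D\times AD/D$, which gives the second. ∎

For the rest of this section, $\mathcal F$ is a Fitting set of $G$ satisfying (S). We write $\pi(V)$ for the set of primes dividing $|V|$.

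**Lemma 3.** *Let $N\trianglelefteq G$ be $\mathcal F$-free. Let $V\in\mathcal F$ be simple, possibly of prime order, and put $D=O_{\pi(V)'}(N)$. Then:*

(a) $[N,V]\le D$;

(b) *every $W\in\mathcal F$ with $NW=NV$ is conjugate to $V$ under $N$;*

(c) *if $NV\trianglelefteq G$, then $DV\trianglelefteq G$.*

*Proof.* (a) Let $p\in\pi(V)$. There is a non-trivial $p$-subgroup $A\le V$ with $A\in\mathcal F$. Indeed, take $A=V$ if $V$ is abelian, and otherwise apply (S) with $K=1$.

By Lemma 2, $A$ lies in the kernel of the action of $V$ on $N/O_{p'}(N)$. Since $V$ is simple, that kernel is $V$. Hence
$$[N,V]\le\bigcap_{p\in\pi(V)}O_{p'}(N)=D.$$

(b) Both $V$ and $W$ complement $N$ in $NV$, so $W\cong V$.

Suppose that $|V|=p$, and let $P$ be a Sylow $p$-subgroup of $NV$ containing $V$. Since $NV=WN$, there is $n\in N$ with $W^n\le P$. The radical $P_{\mathcal F}$ contains $V$ and $W^n$. It meets $N$ trivially, so it has order $p$. Thus $W^n=V$.

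Suppose that $V$ is non-abelian. By (a), $NV/D=N/D\times VD/D$. The centraliser of $N/D$ in this group is $Z(N/D)\times VD/D$, whose derived subgroup is $VD/D$. The same argument applies to $W$, so $DV=DW$. By Schur–Zassenhaus, $V$ and $W$ are conjugate under $D$.

(c) Let $g\in G$. By (b), $V^g=V^n$ for some $n\in N$, and $V^n\le DV$ by (a). Also $D\trianglelefteq G$, since $D$ is characteristic in $N$. ∎

**Proposition 4.** *Let $N\trianglelefteq G$ be $\mathcal F$-free, and let $V,W\in\mathcal F$.*

(a) *If $NV=NW$, then $W^n=V$ for some $n\in N$.*

(b) *If $[V,W]\le N$ and $NV\cap NW=N$, then $[V,W^n]=1$ for some $n\in N$.*

*Proof.* Both inductions below range over all choices of $G$, $\mathcal F$ and $N$.

(a) We use induction on $|V|$. The case $V=1$ is clear, and Lemma 3(b) covers simple $V$. Otherwise choose $B\trianglelefteq V$ with $1<B<V$.

The subgroup $B_1=W\cap NB$ is normal in $W$, and $NB_1=NB$. By induction, after replacing $W$ by an $N$-conjugate we may assume that $B_1=B$. Then $V$ and $W$ lie in $G_1=N_G(B)$. With $N_1=N\cap G_1$ we have
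$$N_1V=G_1\cap NV=G_1\cap NW=N_1W.$$
By Lemma 1(b), the induction hypothesis applies to $V/B$ and $W/B$ in $G_1/B$, with the normal subgroup $N_1B/B$. Hence $V$ and $W$ are conjugate under $N_1$.

(b) We use induction on $|V||W|$. The statement is symmetric in $V$ and $W$, and its hypotheses are preserved when either subgroup is replaced by an $N$-conjugate. We may assume that both are non-trivial. Note that $V\cap NW\le V\cap N=1$.

*Case 1: one of the two subgroups, say $W$, is not simple.* Choose $B\trianglelefteq W$ with $1<B<W$. By induction applied to $V$ and $B$, we may replace $W$ and $B$ by their conjugates under an element of $N$ and assume that $[V,B]=1$.

Then $VB\in\mathcal F$, and $V,W\le G_1=N_G(B)$. With $N_1=N\cap G_1$ we have $[V,W]\le N_1$ and
$$N_1BV\cap N_1W=N_1B(V\cap N_1W)=N_1B.$$
By Lemma 1(b), induction applies to $VB/B$ and $W/B$ in $G_1/B$, with the normal subgroup $N_1B/B$. It gives $n\in N_1$ with $[V,W^n]\le B$. This commutator subgroup also lies in $N$, and $B\cap N=1$.

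*Case 2: $V$ and $W$ are both simple.* Since $NV/N$ and $NW/N$ commute, we may assume that $G=NVW$. Then $NV$ and $NW$ are normal in $G$. Put
$$D=O_{\pi(V)'}(N),\qquad E=O_{\pi(W)'}(N),\qquad L=D\cap E.$$
By Lemma 3(c), $DV$ and $EW$ are normal in $G$. Therefore
$$[V,W]\le DV\cap EW\cap N=D\cap E=L.$$
Also $LV\cap LW\le LV\cap N=L$. Thus $LVW$ is a group and $LVW/L=LV/L\times LW/L$.

The order of $L$ is coprime to $|V||W|$, so $L$ has a complement $C$ in $LVW$. The subgroups $C\cap LV$ and $C\cap LW$ commute, and they complement $L$ in $LV$ and $LW$ respectively. By conjugacy of complements, they equal $V^x$ and $W^y$ for some $x,y\in L$. Take $n=yx^{-1}$. ∎

We shall use the proposition in the following relative form.

**Corollary 5.** *Let $L\trianglelefteq G$, let $T$ be $\mathcal F$-maximal in $L$, and put $R=N_L(T)$. Let $V,W\in\mathcal F$ both contain $T$.*

(a) *If $LV=LW$, then $V$ and $W$ are conjugate under $R\cap\langle V,W\rangle$.*

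(b) *If $[V,W]\le L$ and $LV\cap LW=L$, then $[V,W^r]\le T$ for some $r\in R$.*

(c) *Suppose that $W\le Y$, where $Y$ is subnormal in a subgroup $M$ of $G$ with $R\le M$. Then $W^r\le Y$ for all $r\in R$.*

*Proof.* By Lemma 1, $V$ and $W$ normalise $T$, and $R/T$ is an $\mathcal F/T$-free normal subgroup of $N_G(T)/T$.

(a) Put $J=\langle V,W\rangle\le N_G(T)$. Then
$$(R\cap J)V=J\cap LV=J\cap LW=(R\cap J)W.$$
Apply Proposition 4(a) in $J/T$, with the normal subgroup $(R\cap J)/T$.

(b) Both $[V,W]$ and $RV\cap RW$ lie in $L\cap N_G(T)=R$. Apply Proposition 4(b) in $N_G(T)/T$.

(c) Take a chain $Y=Y_0\trianglelefteq Y_1\trianglelefteq\dots\trianglelefteq Y_k=M$. Fix $r\in R$, and let $i$ be least with $W^r\le Y_i$. We have $T\le W^r$ and $LW^r=LW$. By (a), $W^r=W^y$ for some $y\in\langle W,W^r\rangle\le Y_i$. If $i>0$, this gives $W^r\le Y_{i-1}^{\,y}=Y_{i-1}$, a contradiction. So $i=0$. ∎

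## 4. Reduction to a normaliser

Injectors of a normal subgroup $N$ need not be conjugate, so the Frattini argument is not available. The following theorem does not assume that $G=N\,N_G(U)$.

**Theorem 6.** *Let $\mathcal F$ be a Fitting set of $G$ satisfying* (S). *Let $N\trianglelefteq G$, and let $U$ be an $\mathcal F$-injector of $N$. Then every $\mathcal F$-injector $V$ of $H=N_G(U)$ is an $\mathcal F$-injector of $G$, and $V\cap N=U$.*

*Proof.* We use induction on $|G|$.

Since $U$ is a normal $\mathcal F$-subgroup of $H$, we have $U\le V$. By Lemma 1(a), $V\cap N=U$, and every $\mathcal F$-subgroup of $G$ containing $V$ lies in $H$. Hence $V$ is $\mathcal F$-maximal in $G$.

Every proper subnormal subgroup of $G$ is subnormal in a proper normal subgroup. It therefore suffices to fix a proper normal subgroup $K$ of $G$ and prove that $V\cap K$ is an injector of $K$.

*Step 1: reduction.* Put
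$$L=N\cap K,\qquad T=U\cap K=V\cap L,\qquad K_0=N_K(T),\qquad R=N_L(T).$$
Since $L\trianglelefteq N$, the subgroup $T=U\cap L$ is an injector of $L$. The group $H$ normalises $T$, so $K\cap H=K_0\cap H$. In particular, $T\le V\cap K\le K_0$.

By induction, applied to $K$ with its normal subgroup $L$ and the injector $T$, it suffices to show that $V\cap K$ is an injector of $K_0$. By Lemma 1(c), it is enough to prove the following:

> If $Y$ is subnormal in $K_0$ and $T\le Y$, then $X=V\cap Y$ is $\mathcal F$-maximal in $Y$.

The subgroup $Y\cap H$ is subnormal in $K_0\cap H=K\cap H$, which is normal in $H$. As $V$ is an injector of $H$,
$$X\text{ is }\mathcal F\text{-maximal in }Y\cap H.\tag{1}$$
Let $X\le W\le Y$ with $W\in\mathcal F$. We shall find a conjugate of $W$ between $X$ and $Y\cap H$.

*Step 2: conjugating $W$ into $H$.* Both $U$ and $W$ contain $T$. Since $U\le N$ and $W\le K$, we have $[U,W]\le L$ and $LU\cap LW=L$. By Corollary 5(b), there is $a\in R$ with
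$$[U,W^a]\le T.\tag{2}$$
As $T\le U$, it follows that $W^a\le H$.

*Step 3: restoring $X$.* We have $[U,X]\le V\cap L=T$, and $[U,X^a]\le T$ by (2). Let $Z$ be either $X$ or $X^a$. Then $T\le U\cap Z$, so $U$ and $Z$ normalise each other and $UZ\in\mathcal F$. Lemma 1(a) and Dedekind's law give
$$UZ\cap N=U,\qquad UZ\cap K=(U\cap K)Z=Z.\tag{3}$$

Since $a\in L$, we have $LUX^a=LUX$. By Corollary 5(a), there is $b\in R$ with
$$(UX^a)^b=UX.$$
Intersect this equality with $N$ and with $K$. By (3), we obtain $U^b=U$ and $X^{ab}=X$. Thus $b\in H$, and
$$X=X^{ab}\le W^{ab}\le H.$$

*Step 4: conclusion.* We have $ab\in R\le K_0$, and $Y$ is subnormal in $K_0$. Corollary 5(c) gives $W^{ab}\le Y$. Hence $X\le W^{ab}\le Y\cap H$, and (1) forces $W^{ab}=X$. So $|W|=|X|$, and $W=X$. ∎

## 5. Proofs of Theorem A and Corollary B

**Proof of Theorem A.** We prove existence by induction on $|G|$, for all Fitting sets satisfying (S).

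If every proper normal subgroup of $G$ is $\mathcal F$-free, then so is every proper subnormal subgroup. Any $\mathcal F$-maximal subgroup of $G$ is then an injector.

Otherwise choose a proper normal subgroup $N$ that is not $\mathcal F$-free. By induction, $N$ has an injector $U$, and $U\ne1$ because $U$ is $\mathcal F$-maximal in $N$. Put $H=N_G(U)$. Then $|H/U|<|G|$, so by Lemma 1(b) and induction, $H/U$ has an $\mathcal F/U$-injector $V/U$. By Lemma 1(c), $V$ is an injector of $H$. By Theorem 6, it is an injector of $G$.

For the extension statement, first let $N$ be any normal subgroup of $G$ and let $U$ be any injector of $N$. We have just shown that $N_G(U)$ has an injector $V$. By Theorem 6, $V$ is an injector of $G$ with $V\cap N=U$. For subnormal $N$, repeat this along a subnormal chain from $N$ to $G$. ∎

**Proof of Corollary B.** It suffices to check (S) in each case.

(1) For a class of soluble groups the condition is vacuous.

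(2) A *Fischer class* is a Fitting class $\mathfrak F$ such that $H\in\mathfrak F$ whenever $K\trianglelefteq V\in\mathfrak F$, $K\le H\le V$, and $H/K$ is nilpotent. Taking $H/K$ to be a Sylow subgroup of $V/K$ gives (S).

(3) Write $\mathfrak E_\rho$ for the class of all $\rho$-groups. For Fitting classes $\mathfrak X$ and $\mathfrak Y$, write $\mathfrak X\mathfrak Y$ for the Fitting class of groups $G$ with $G/G_{\mathfrak X}\in\mathfrak Y$. A *local* Fitting class [YYV] has the form
$$\mathfrak E_\pi\cap\bigcap_{p\in\pi}f(p)\,\mathfrak E_p\,\mathfrak E_{p'},$$
where the $f(p)$ are Fitting classes. Consider the following property of a class $\mathfrak F$:

> If $K\trianglelefteq V\in\mathfrak F$ and $Q$ is a Sylow subgroup of $V$, then $KQ\in\mathfrak F$.

It implies (S), is preserved by intersections, and holds for $\mathfrak E_\pi$. It remains to verify it for $\mathfrak F=\mathfrak Y\mathfrak E_{p'}$, where $\mathfrak Y=f(p)\mathfrak E_p$. Let $Q$ be a Sylow $q$-subgroup of $V$.

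If $q\ne p$, then $K_{\mathfrak Y}$ is a normal $\mathfrak Y$-subgroup of $KQ$ of $p'$-index. Hence $KQ\in\mathfrak F$.

If $q=p$, then $Q\le V_{\mathfrak Y}$, and
$$KQ\cap V_{\mathfrak Y}=(K\cap V_{\mathfrak Y})Q\in\mathfrak Y\mathfrak E_p=\mathfrak Y.$$
This subgroup is normal in $KQ$ and has $p'$-index. Again $KQ\in\mathfrak F$. ∎

## 6. Proof of Theorem C

**Part 1.** Suppose that $X\in\mathfrak F$, that $p$ divides $|X|$, and that $C_p\notin\mathfrak F$. We construct a group with no $\mathfrak F$-injector.

Let $I$ be the augmentation ideal of $\mathbb F_pX$, regarded as a left module. Then $M=I\otimes_{\mathbb F_p}I$ is a module for $\Gamma=X\times X$. For $g=(g_1,g_2)$ and $h=(h_1,h_2)$ in $\Gamma$, put
$$f(g,h)=(g_1-1)\otimes g_2(h_2-1).$$
This is the cup product of the $1$-cocycles $g\mapsto g_1-1$ and $g\mapsto g_2-1$. The identity $xy-1=(x-1)+x(y-1)$ gives directly
$$g f(h,k)-f(gh,k)+f(g,hk)-f(g,h)=0.$$
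Let $G$ be the corresponding extension of $M$ by $\Gamma$. Its underlying set is $M\times\Gamma$, with multiplication
$$(m,g)(m',h)=(m+gm'+f(g,h),\,gh).$$

Let $N_1,N_2\trianglelefteq G$ be the preimages of $X\times1$ and $1\times X$. Then $N_1\cap N_2=M$. The cocycle vanishes on each of the two factors, so $N_i=M\rtimes X_i$ with $X_i\cong X$.

*Claim. If $x,y\in X$ have order $p$, then no preimage of $(x,1)$ commutes with a preimage of $(1,y)$.*

Suppose that $(m,(x,1))$ and $(m',(1,y))$ commute. Comparing the two products gives
$$(x-1)\otimes(y-1)=\bigl(1\otimes(y-1)\bigr)m-\bigl((x-1)\otimes1\bigr)m'.$$
Thus $(x-1)\otimes(y-1)$ has zero image in the tensor product of vector spaces
$$I/(x-1)I\ \otimes\ I/(y-1)I.$$

However, $x-1\notin(x-1)I$. Indeed, suppose that $x-1=(x-1)u$ with $u\in I$. Then $1-u$ is fixed by left multiplication by $x$, so its coefficients are constant on each coset $\langle x\rangle z$. These cosets have size $p$, so $1-u$ has augmentation $0$. But its augmentation is $1$.

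Similarly $y-1\notin(y-1)I$. The image of the tensor is therefore non-zero, and the claim follows.

Now suppose that $V$ is an $\mathfrak F$-injector of $G$. The $p$-group $V\cap M$ belongs to $\mathfrak F$, so it is trivial because $C_p\notin\mathfrak F$. Put $V_i=V\cap N_i$. Then
$$[V_1,V_2]\le V\cap N_1\cap N_2=1.$$

If $V_i$ were a $p'$-group, Schur–Zassenhaus would make it conjugate to $X_i\cap MV_i$. It would then be properly contained in a conjugate of $X_i\in\mathfrak F$, contrary to its $\mathfrak F$-maximality in $N_i$. So each $V_i$ contains an element of order $p$. These two elements commute, and their images in $\Gamma$ have order $p$. This contradicts the claim.

**Part 2.** Assume that $C_p\in\mathfrak F$ for every prime $p$ dividing the order of a member of $\mathfrak F$. A Fitting class containing $C_p$ contains all $p$-groups [DH, IX.1.9]. We verify (S). Let $K\trianglelefteq V\in\mathfrak F$, with $V/K$ non-abelian simple of order divisible by $p$.

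If $\mathfrak F$ is closed under extensions, let $H/K$ be a Sylow $p$-subgroup of $V/K$. Both $K$ and $H/K$ belong to $\mathfrak F$, so $H\in\mathfrak F$.

If $V$ is quasinilpotent, it is the product of its Fitting subgroup and its components. Hence some component $L$ is not contained in $K$. Then $[K,L]=1$ and $V=KL$. Let $P$ be a Sylow $p$-subgroup of $L$. The subgroups $K$ and $P$ belong to $\mathfrak F$ and commute, so $KP\in\mathfrak F$. Moreover, $KP/K$ is a non-trivial $p$-group.

In both cases Theorem A shows that $\mathfrak F$ is injective. ∎
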